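\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Te}{\mathcal T_\infty}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\re}{\operatorname{Re}}

\title{Analyticity on Tent Spaces and $H^1$-BMO Duality\\ for Semigroups of Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T=(T_t)_t$ be a semigroup of normal unital completely positive maps on a von Neumann algebra. No symmetry, trace or dilation is assumed. We determine exactly when the BMO space of $T$ is the dual of the Hardy space defined by the Littlewood-Paley $G$-function of $T$ itself. One inclusion always holds, with an absolute constant. The other holds if and only if $T$ is analytic on its tent space.

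We verify this condition for the word length semigroup on free groups and Coxeter groups, which answers a question of Mei and de la Salle. On measure spaces the condition is equivalent to analyticity on $L^1$. On von Neumann algebras it is strictly stronger.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Fefferman's theorem identifies the dual of $H^1(\mathbb R^n)$ with $\BMO(\mathbb R^n)$ (see [FS]). The usual proofs go through cones and Carleson boxes, and the tent spaces of [CMS] isolate that part of the argument. A von Neumann algebra has neither cones nor boxes. But both sides of the theorem can be written with a semigroup $(T_t)_t$ alone:
\[
\|f\|_{H^1_c}=\Big\|\Big(\int_0^\infty\Big|\frac{\partial T_sf}{\partial s}\Big|^2s\,ds\Big)^{\frac12}\Big\|_1,
\qquad
\|\varphi\|_{\BMO_c}=\sup_{t>0}\big\|T_t|\varphi-T_t\varphi|^2\big\|_\infty^{\frac12}.
\]
The square function on the left is the $G$-function, whose $L^p$ theory for $1<p<\infty$ is developed in [St] and [JLX]. The purpose of this article is to decide when these two endpoint norms are dual to each other.

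Duality theorems for semigroups go back to Varopoulos [V], who used probability, and to Duong and Yan [DY], who used heat kernel bounds. Mei [M1] introduced tent spaces associated with a semigroup and treated von Neumann algebras. His Hardy norms come from conical square functions such as
\begin{equation}\label{cone}
S(f)=\Big(\int_0^\infty T_s\Big|\frac{\partial T_sf}{\partial s}\Big|^2s\,ds\Big)^{\frac12}.
\end{equation}
He proved a one-sided inequality for all symmetric semigroups. He proved a duality for subordinated Poisson semigroups under two hypotheses, quasi-monotonicity and an ``$L^{\frac12}$ condition'', and pointed out that the latter is hard to check in noncommutative examples. A general duality is the first open problem listed in [JM]. For $\sigma$-finite algebras an abstract predual of BMO is constructed in [CV]. Mei and de la Salle [MS] singled out the free groups, proposed the $G$-function as the natural candidate, and left the duality there as a question.

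The closest work is [M2]. Its recent revision develops a dimension-free duality for symmetric Markov semigroups on measure spaces. It also shows (Section 6.3 there) that for a semigroup which is not subordinated, a functional on $H^1$ need not come from BMO. So some condition on $T$ is needed. We claim no novelty for the commutative symmetric case of the inequality (\ref{feff}) below, nor for Poisson semigroups in that setting.

We prove that $\BMO_c\subset(H^1_c)^*$ for every semigroup on every von Neumann algebra, including those of type III. We then prove that equality holds \emph{if and only if} the operators $t\,\partial T_t/\partial t$, acting scale by scale, are bounded on a tent space. This criterion can be checked. It holds for $\lambda(g)\mapsto e^{-t|g|}\lambda(g)$ on free groups, with constants independent of the rank, and on all finitely generated Coxeter groups. We also show that on free groups the conical function (\ref{cone}) gives the wrong space.

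The proof begins as Fefferman's does, with the Cauchy-Schwarz inequality weighted by truncated square functions. This step was made noncommutative in [PX1] and adapted to semigroups in [M1]. One must then integrate the truncated square functions against a Carleson measure. For functions this can be done in the manner of L\'epingle's martingale inequality [Le], using $|Tf|\le T|f|$. That inequality is false for operators. We replace the pairing $\tau(|f|h)$ by the nonlinear quantity $\|fh^{\frac12}\|_1$, which is a fidelity in the sense of Uhlmann [U] and is monotone under completely positive maps (see [A]). The key point is that its variations in $h$ and in $|f|^2$ are still comparable with those of the linear pairing.

\medskip This article is organized as follows.

Section 1 contains the definitions and two preliminary lemmas. The main results are stated in Section 1.3.

In Section 2, we prove the duality inequality for arbitrary semigroups.

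In Section 3, we characterize the semigroups for which the duality holds.

In Section 4, we treat free groups and Coxeter groups.

The appendix gives an analytic semigroup for which the duality fails.

\section{Preliminaries}

\subsection{Semigroups of operators}

Let $\M$ be a von Neumann algebra. If $\M$ is semifinite, the reader may take $\tau$ to be a normal semifinite faithful trace and $L^p=L^p(\M,\tau)$. In general $L^p$ is Haagerup's space and $\tau$ is the trace functional on $L^1$ (see [PX2]). We use only H\"older's inequality, the tracial property, polar decomposition and the operator monotonicity of the square root. We write $|x|^2=x^*x$ and $\langle f,x\rangle=\tau(x^*f)$. The letter $c$ denotes absolute constants, and subscripts indicate any dependence.

By a \emph{semigroup} we mean a family $T=(T_t)_{t\ge0}$ such that

(i) each $T_t$ is a normal unital completely positive map on $\M$;

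(ii) $T_0=id$ and $T_sT_t=T_{s+t}$;

(iii) $t\mapsto T_tx$ is weak-$*$ continuous for every $x\in\M$.

The preadjoints form a strongly continuous contraction semigroup on $L^1$, whose generator we denote by $-A$. A normal map and its preadjoint are denoted by the same letter; on $L^1$ the preadjoint is always meant. We call $T$ \emph{analytic} if $T_tL^1\subset D(A)$ for $t>0$ and $\sup_t\|tAT_t\|<\infty$.

For a finite measure $m$ on $[0,\infty)$, put $T(m)=\int T_s\,dm(s)$ and $\widehat m(z)=\int e^{-sz}dm(s)$. The Kadison-Schwarz inequality gives
\begin{equation}\label{KS}
|T(m)x|^2\le\|m\|\,T(|m|)|x|^2 .
\end{equation}
For $t>0$ and $n\in\mathbb Z$, set
\[
M_t=\frac1t\int_0^tT_s\,ds,\qquad R_n=(1+2^nA)^{-1}=\int_0^\infty e^{-\rho}T_{2^n\rho}\,d\rho,\qquad Q_n=2^nAT_{2^n}.
\]
The operator $Q_n$ is defined on $D(A)$. It is bounded on $L^1$ and on $\M$ if $T$ is analytic. An inequality between maps means that their difference is a positive map. Comparing densities, we get for $n<N$
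\begin{equation}\label{mono}
R_NT_s\le e^{s/2^N}R_N,\qquad R_NR_n\le(1-2^{n-N})^{-1}R_N,\qquad R_n\le2^{N-n}R_N .
\end{equation}
These inequalities hold for every semigroup, and they take over the role that quasi-monotonicity has in [M1].

\subsection{Column spaces}

For a Hilbert space $H$, let $L^p(\M,H_c)$ be the column subspace of $L^p(\M\bar\otimes B(H))$; see [JLX, Chapter 2]. An element $Z\in L^1(\M,H_c)$ has a modulus $|Z|\in L^1(\M)$ with $\|Z\|_1=\tau|Z|$, and $|Z\oplus Y|^2=|Z|^2+|Y|^2$. The dual space is $L^\infty(\M,H_c)$. Polar decomposition and H\"older's inequality give
\begin{equation}\label{CS}
|\langle Z,x\rangle|^2\le\|Z\|_1\,\tau(|Z|\,|x|^2),\qquad x\in L^\infty(\M,H_c).
\end{equation}
The maps $T_t$ act entrywise on both spaces, and $|T_tx|^2\le T_t|x|^2$ for columns too.

Let $H^0=L^2((0,\infty),s\,ds)$. A continuous function $F:(0,\infty)\to L^1$ is said to belong to $L^1(\M,H^0_c)$ if some $Z$ in this space satisfies $\langle Z,x\rangle=\int\langle F(s),x_s\rangle s\,ds$ for all compactly supported $\M$-valued step functions $(x_s)_s$. Then $|Z|$ is what is meant by $(\int|F(s)|^2s\,ds)^{\frac12}$, and $\|Z\|_1$ can be computed by testing against step functions.

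\subsection{Tent, Hardy and BMO spaces associated with semigroups}

We use a dyadic version of the tent space of [M1], with resolvents as averages.

\begin{definition}
$\Te$ is the space of finitely supported sequences $y=(y_n)_{n\in\mathbb Z}$ in $\M$, with
\[
\|y\|_{\Te}=\sup_{N\in\mathbb Z}\Big\|R_N\sum_{n\le N}|y_n|^2\Big\|^{\frac12}.
\]
\end{definition}

Our test space is $\D=D(A)\cap\operatorname{Ran}(A)\subset L^1$.

\begin{definition}
For $f\in\D$, let $\|f\|_{H^1_c}$ be the norm of $s\mapsto AT_sf$ in $L^1(\M,H^0_c)$, or $+\infty$ if this function is not in that space. The Hardy space $H^1_c(T)$ is the completion of the set of $f\in\D$ of finite norm. For $\varphi\in\M$, let
\[
\|\varphi\|_{\BMO_c}=\sup_{t>0}\big\|T_t|\varphi-T_t\varphi|^2\big\|^{\frac12}.
\]
The unit ball of $\BMO_c(T)$ is the closure of $\{\langle\cdot,\varphi\rangle:\varphi\in\M,\ \|\varphi\|_{\BMO_c}\le1\}$ for pointwise convergence on $\D$.
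\end{definition}

This way of completing BMO is modeled on [FMS]. By the bipolar theorem, $\BMO_c(T)$ is the dual of $\D$ for the seminorm
\[
\|f\|_{\#}=\sup\{|\langle f,\varphi\rangle|:\varphi\in\M,\ \|\varphi\|_{\BMO_c}\le1\}.
\]
Accordingly, the identity $H^1_c(T)^*=\BMO_c(T)$ means that $\|\cdot\|_{H^1_c}$ and $\|\cdot\|_\#$ are equivalent on $\D$. The completion does not change the seminorm on $\M$:
\begin{equation}\label{norming}
\|\varphi\|_{\BMO_c}=\sup\{|\langle f,\varphi\rangle|:f\in\D,\ \|f\|_\#\le1\},\qquad\varphi\in\M .
\end{equation}
Indeed, $\|\varphi\|_{\BMO_c}$ is the supremum of $|\langle f,\varphi\rangle|$ over $f=(I-T_t)(xw)$, where $w=T_t\omega$ for a state $\omega\in L^1$, and $\tau(w|x|^2)\le1$. For such $f$ we have $R_kf\in\D$ and $R_kf\to f$ as $k\to-\infty$. Also $\|R_kf\|_\#\le1$, since $R_k$ contracts the BMO seminorm by (\ref{KS}).

\begin{definition}
$T$ is \textbf{tent analytic} with constant $\kappa$ if $\|tAT_t\|\le\kappa$ for all $t>0$ and
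\begin{equation}\label{TA}
\|(Q_ny_n)_n\|_{\Te}\le\kappa\|y\|_{\Te},\qquad y\in\Te .
\end{equation}
\end{definition}

We are going to prove the following results.

\begin{theorem}\label{thmA}
For every semigroup $T$ and all $f\in\D$ of finite $H^1_c$ norm, $y\in\Te$ and $\varphi\in\M$,
\begin{align}
\Big|\sum_n\langle Q_nf,y_n\rangle\Big|&\le c\,\|f\|_{H^1_c}\|y\|_{\Te},\label{tent}\\
|\langle f,\varphi\rangle|&\le c\,\|f\|_{H^1_c}\|\varphi\|_{\BMO_c}.\label{feff}
\end{align}
In particular $\BMO_c(T)\subset H^1_c(T)^*$ and $\|f\|_1\le c\|f\|_{H^1_c}$.
\end{theorem}

The corresponding estimates in [M1, Section 4] involve $\|S(f)\|_1$. Here only the $G$-function appears.

\begin{theorem}\label{thmB}
$H^1_c(T)^*=\BMO_c(T)$ if and only if $T$ is tent analytic. The constant of the duality and the constant $\kappa$ control each other.
\end{theorem}

\begin{corollary}\label{cor}
{\rm(a)} If $\M$ is commutative, then $H^1_c(T)^*=\BMO_c(T)$ if and only if $T$ is analytic.

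{\rm(b)} For every semigroup $T$ and $0<\alpha<1$, the duality holds for the subordinated semigroup $(e^{-tA^\alpha})_t$, with constants depending only on $\alpha$.
\end{corollary}

Part (a) is false for noncommutative $\M$, as the appendix shows.

Let $\Gamma$ be a discrete group with a word length $|\cdot|$. We say that $\Gamma$ \emph{embeds in $r$ trees} if its word metric embeds isometrically in the product of the vertex sets of $r$ trees, with the $\ell^1$ metric. Free groups of any rank have this property with $r=1$. Every finitely generated Coxeter group has it for some $r$, by [DJ]. The length is then conditionally negative, so $T_t\lambda(g)=e^{-t|g|}\lambda(g)$ is a semigroup on the group von Neumann algebra $VN(\Gamma)$ (see [H] for free groups).

\begin{theorem}\label{thmC}
Suppose $\Gamma$ embeds in $r$ trees. Then the word length semigroup is tent analytic, and
\[
H^1_c(T)^*=\Big\{\varphi\in L^2(VN(\Gamma)):\ \tau\varphi=0,\ \ \sup_{t>0}\big\|T_t|\varphi-T_t\varphi|^2\big\|_\infty<\infty\Big\},
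\]
with constants depending only on $r$. The pairing is $\tau(\varphi^*f)$ on polynomials $f$ of trace zero.
\end{theorem}

The row versions of these statements follow by taking adjoints.

\subsection{Two lemmas}

The first lemma is a weighted form of von Neumann's inequality.

\begin{lemma}\label{vN}
Let $N\in\mathbb Z$ and let $[m_{jk}]$ be a finite matrix of measures with $\int e^{s/2^{N+1}}d|m_{jk}|(s)<\infty$. Suppose the matrix $[\widehat m_{jk}(z)]$ has norm at most $K$ on the line $\re z=-2^{-N-1}$. Then
\[
R_N\sum_j\Big|\sum_kT(m_{jk})x_k\Big|^2\le K^2R_N\sum_k|x_k|^2,\qquad x_k\in\M .
\]
\end{lemma}

\begin{proof}
Fix a normal state $\omega$, and complete $\M$ for the Hilbert seminorm $\omega(R_N|x|^2)^{\frac12}$. By (\ref{KS}) and (\ref{mono}), $V_s=e^{-s/2^{N+1}}T_s$ is a contraction semigroup on this Hilbert space. It is weakly, hence strongly, continuous. By Sz.-Nagy's theorem [SF, Theorem I.8.1], it is the compression of a unitary group. Since $T(m)=\int V_s\,e^{s/2^{N+1}}dm(s)$, the spectral theorem bounds the matrix $[T(m_{jk})]$ by $K$.
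\end{proof}

On that line we have $|1+2^Nz|=|2^Nz|$. We shall also use the identity
\begin{equation}\label{id}
\varphi-T_t\varphi=(I-T_t+2^{-N}tM_t)(\varphi-R_N\varphi)
\end{equation}
and the auxiliary seminorm
\[
\|\varphi\|_*=\sup_N\big\|R_N|\varphi-R_N\varphi|^2\big\|^{\frac12}.
\]
The dyadic chaining in the next proof is the one used in [JM] and [FMS].

\begin{lemma}\label{star}
For $\varphi\in\M$ and $u>0$,
\begin{equation}\label{log}
\big\|T_u|\varphi-R_N\varphi|^2\big\|^{\frac12}\le c\big(1+\log^+(2^N/u)\big)\|\varphi\|_{\BMO_c}.
\end{equation}
Hence $\|\varphi\|_*\le c\|\varphi\|_{\BMO_c}$. If $\sup_t\|tAT_t\|\le\kappa$, then also $\|\varphi\|_{\BMO_c}\le c_\kappa\|\varphi\|_*$.
\end{lemma}

\begin{proof}
Let $\|\varphi\|_{\BMO_c}=1$ and put $\nu(x)=\|T_u|x|^2\|^{\frac12}$. This is a weak-$*$ lower semicontinuous seminorm, and $\nu(x)\le\|x\|$. We have $\nu(\varphi-T_s\varphi)\le1$ for $s\le u$. By (\ref{KS}), $\|T_s\varphi-T_{2s}\varphi\|\le1$ for all $s$. Halving $s$ until it is at most $u$, we get $\nu(\varphi-T_s\varphi)\le2+\log_2^+(s/u)$. Integration in $s$ gives (\ref{log}), and integration of its square in $u$ gives the second assertion.

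For the last one, let $2^{N-1}<t\le2^N$. Since $T_t=(T_t+2^NAT_t)R_N$,
\begin{equation}\label{TR}
\|T_tx\|\le(1+2\kappa)\|R_Nx\|,\qquad x\in\M .
\end{equation}
By (\ref{id}), (\ref{KS}) and (\ref{mono}), $R_N|\varphi-T_t\varphi|^2\le9e\,R_N|\varphi-R_N\varphi|^2$. Now apply (\ref{TR}) to $x=|\varphi-T_t\varphi|^2$.
\end{proof}

In particular $\|\cdot\|_\#$ is finite on $\D$, because $\D=R_0(I-R_0)L^1$ and $\|R_0(\varphi-R_0\varphi)\|\le\|\varphi\|_*$.

\section{Proof of Theorem \ref{thmA}}

For $Y\in L^1(\M,H_c)$ and $w\in L^1_+$, define
\[
E(Y,w)=\sup\big\{2\re\langle Y,x\rangle-\tau(w|x|^2):x\in L^\infty(\M,H_c)\big\}\in[0,\infty].
\]
Formally this is $\tau(w^{-1}|Y|^2)$. It is additive over direct sums and homogeneous of degree $2$ in $Y$. It is decreasing and homogeneous of degree $-1$ in $w$. When it is finite,
\begin{equation}\label{CS2}
|\langle Y,x\rangle|^2\le E(Y,w)\,\tau(w|x|^2).
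\end{equation}
Testing with the partial isometry of $Y$, and using (\ref{CS}), we get
\begin{equation}\label{E}
E(Y,w)\ge2\|Y\|_1-\tau w,\qquad E(Y,|Y|)=\|Y\|_1 .
\end{equation}

\begin{lemma}\label{lemE}
{\rm(i)} If $w\in L^1_+$ and $|Z|^2+|Y|^2\le w^2$, then $E(Y,w)\le2(\tau w-\|Z\|_1)$.

{\rm(ii)} $\|Z\oplus Y\|_1-\|Z\|_1\le E(Y,|Z\oplus Y|)$.
\end{lemma}

\begin{proof}
(i) Choose $Y'\in L^1$ with $|Z\oplus Y\oplus Y'|=w$. By (\ref{E}),
\[
\tau w=E(Z,w)+E(Y,w)+E(Y',w)\ge2\|Z\|_1-\tau w+E(Y,w).
\]
(ii) Put $w=|Z\oplus Y|$. Then $w\ge|Z|$, so $\tau w=E(Z,w)+E(Y,w)\le\|Z\|_1+E(Y,w)$.
\end{proof}

For $h\in\M$ with $1\le h\le2$, set
\[
\Phi(Z,h)=\|Zh^{\frac12}\|_1=\sup\big\{|\langle Z,x\rangle|:x\in L^\infty(\M,H_c),\ |x|^2\le h\big\}.
\]
This depends on $Z$ only through $|Z|^2$, and it increases with $|Z|^2$. The next lemma is the key to the proof.

\begin{lemma}\label{key}
Let $1\le h,k\le2$.

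{\rm(a)} $\Phi(T_sZ,h)\le\Phi(Z,T_sh)$.

{\rm(b)} The element $w=w(Z,k)=k^{-\frac12}|Zk^{\frac12}|k^{-\frac12}$ satisfies $2^{-\frac12}|Z|\le w\le|Z|$, and
\[
\Phi(Z,h)\le\Phi(Z,k)+\tfrac12\tau\big(w(h-k)\big).
\]

{\rm(c)} If $|Z|^2\le|Z'|^2$, then $\Phi(Z',h)-\Phi(Z,h)\le2\sqrt2\,(\|Z'\|_1-\|Z\|_1)$.
\end{lemma}

\begin{proof}
(a) If $|x|^2\le h$, then $|T_sx|^2\le T_sh$, and $\langle T_sZ,x\rangle=\langle Z,T_sx\rangle$.

(b) We have $wkw=|Z|^2$. So $w^2\le|Z|^2\le2w^2$, and we take square roots. Note that $\tau(wk)=\Phi(Z,k)$. If $|x|^2\le h$, then (\ref{CS}) gives
\[
|\langle Z,x\rangle|^2=|\langle Zk^{\frac12},xk^{-\frac12}\rangle|^2\le\tau(wk)\,\tau(w|x|^2)\le\tau(wk)\,\tau(wh).
\]
Thus $\Phi(Z,h)\le\frac12(\tau(wk)+\tau(wh))$, as claimed.

(c) We may assume $Z'=Z\oplus Y$. Apply Lemma \ref{lemE}(ii) to $Zh^{\frac12}$ and $Yh^{\frac12}$, and substitute $xh^{\frac12}$ for $x$ in the definition of $E$. Together with (b), this gives
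\[
\Phi(Z',h)-\Phi(Z,h)\le E\big(Yh^{\frac12},|Z'h^{\frac12}|\big)=E\big(Y,w(Z',h)\big)\le\sqrt2\,E(Y,|Z'|).
\]
Lemma \ref{lemE}(i) finishes the proof.
\end{proof}

\noindent\textbf{Proof of (\ref{tent}).} Let $Z(0)\in L^1(\M,H^0_c)$ be the column $s\mapsto AT_sf$. Put
\[
Z(t)=T_tZ(0),\qquad\gamma(t)=\|Z(t)\|_1,
\]
so that $\gamma(0)=\|f\|_{H^1_c}$. The column $Z(t)$ is $s\mapsto AT_{s+t}f$. Hence we also have $Z(t)=(1\otimes b_t)Z(0)$, where $b_t\xi(s)=\xi(s+t)$ on $H^0$. Since $b_t^*b_t$ is multiplication by $(1-t/s)_+$,
\begin{equation}\label{trunc}
|Z(t)|^2=\int_t^\infty|AT_sf|^2(s-t)\,ds .
\end{equation}
In particular $|Z(t)|^2$ and $\gamma(t)$ decrease in $t$. Normalize $\|y\|_{\Te}=\frac12$, let $y$ be supported in $[n_0,n_1]$, and put
\[
t_n=2^{n-2},\qquad G_n=|Z(t_n)|,\qquad\mu_n=R_n|y_n|^2 .
\]

Let $Y_n$ be the restriction of $Z(0)$ to $J_n=[2^{n-1},2^n]$. By (\ref{trunc}), $G_{n+1}^2+\frac14|Y_n|^2\le G_n^2$. So Lemma \ref{lemE}(i) gives
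\[
\sum_nE(Y_n,G_n)\le8\sum_n\big(\gamma(t_n)-\gamma(t_{n+1})\big)\le8\gamma(0).
\]
For each $s\in J_n$ we have $\langle Q_nf,y_n\rangle=2^n\langle AT_sf,T_{2^n-s}y_n\rangle$. Averaging over $s$, we get $\langle Q_nf,y_n\rangle=\langle Y_n,x_n\rangle$, where $x_n$ is the column $s\mapsto2s^{-1}\chi_{J_n}(s)T_{2^n-s}y_n$. (It is the weak-$*$ limit of its averages over finite partitions.) By (\ref{KS}),
\[
|x_n|^2\le2^{3-n}\int_0^{2^{n-1}}T_u|y_n|^2du\le14\mu_n .
\]
By (\ref{CS2}) and the Cauchy-Schwarz inequality,
\[
\Big|\sum_n\langle Q_nf,y_n\rangle\Big|^2\le112\,\gamma(0)\sum_n\tau(G_n\mu_n).
\]
It remains to prove
\begin{equation}\label{emb}
\sum_n\tau(G_n\mu_n)\le c\,\gamma(0).
\end{equation}

Set $h_{n_0-1}=1$ and $h_n=R_nh_{n-1}+\mu_n$. Then
\[
h_n=1+\sum_{k\le n}R_nR_{n-1}\cdots R_k|y_k|^2 .
\]
By (\ref{mono}), $R_n\cdots R_k\le\prod_{j\ge1}(1-2^{-j})^{-1}R_n\le4R_n$. Hence $1\le h_n\le2$. Lemma \ref{key}(b) with $k=h_n$ yields
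\begin{equation}\label{gain}
\Phi(Z(t_n),h_n)\ge\Phi(Z(t_n),R_nh_{n-1})+\frac1{2\sqrt2}\,\tau(G_n\mu_n).
\end{equation}
Next apply Lemma \ref{key}(b) with $k=R_nh_{n-1}$ and $h=T_{2^n\rho}h_{n-1}$. Bound its left side from below by (a), and integrate against $e^{-\rho}d\rho$. The linear term integrates to zero. Since $t_n+2^n\rho=(2+8\rho)t_{n-1}$, we obtain
\begin{align}
\Phi(Z(t_n),R_nh_{n-1})&\ge\int_0^\infty\Phi\big(Z((2+8\rho)t_{n-1}),h_{n-1}\big)e^{-\rho}d\rho\notag\\
&\ge\Phi(Z(t_{n-1}),h_{n-1})-2\sqrt2\int_0^\infty\big[\gamma(t_{n-1})-\gamma((2+8\rho)t_{n-1})\big]e^{-\rho}d\rho,\label{loss}
\end{align}
where the second step is Lemma \ref{key}(c). Because $\gamma$ decreases,
\[
\sum_n\big[\gamma(t_n)-\gamma(at_n)\big]\le(1+\log_2a)\,\gamma(0),\qquad a\ge1 .
\]
Combine (\ref{gain}) with (\ref{loss}) and sum over $n_0\le n\le n_1$. The terms $\Phi(Z(t_n),h_n)$ telescope, and they lie between $0$ and $\sqrt2\,\gamma(0)$. Therefore
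\[
\frac1{2\sqrt2}\sum_n\tau(G_n\mu_n)\le\sqrt2\,\gamma(0)+2\sqrt2\,\gamma(0)\int_0^\infty\big(1+\log_2(2+8\rho)\big)e^{-\rho}d\rho .
\]
This is (\ref{emb}).\qed

\medskip\noindent\textbf{Proof of (\ref{feff}).} We first check that $T_tf\to0$ as $t\to\infty$. Applying (\ref{tent}) to sequences with one term gives $\|AT_{2^n}f\|_1\le c2^{-n}\|f\|_{H^1_c}$. Write $f=Ag$. For every $\rho>0$,
\[
\|T_tf\|_1\le\|(I-M_\rho)T_tf\|_1+\|M_\rho f\|_1\le\rho\|AT_tf\|_1+2\|g\|_1/\rho .
\]
Let $t\to\infty$ and then $\rho\to\infty$.

Put $\Theta_n=2T_{2^n}-T_{2^{n+1}}$. Then $\Theta_nf$ tends to $f$ as $n\to-\infty$ and to $0$ as $n\to+\infty$. Moreover,
\[
\Theta_n-\Theta_{n+1}=T_{2^n}(2+T_{2^n})(I-T_{2^n})^2,\qquad I-T_{2^n}=2^nAM_{2^n}.
\]
Hence
\[
\langle f,\varphi\rangle=\lim_{K\to\infty}\sum_{|n|\le K}\langle Q_nf,y_n\rangle,\qquad y_n=(2+T_{2^n})M_{2^n}(\varphi-T_{2^n}\varphi).
\]
Fix $N$. By (\ref{id}), $y_n=T(m_n)(\varphi-R_N\varphi)$ for a compactly supported measure $m_n$ with
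\[
\widehat m_n(z)=\eta(2^nz)\,\frac{1+2^Nz}{2^Nz},\qquad\eta(\zeta)=\frac{(2+e^{-\zeta})(1-e^{-\zeta})^2}{\zeta}.
\]
For $-\frac12\le\re\zeta\le0$ we have $|\eta(\zeta)|\le c\min(|\zeta|,|\zeta|^{-1})$. So $\sum_{n\le N}|\widehat m_n(z)|^2\le c$ on the line $\re z=-2^{-N-1}$. Lemmas \ref{vN} and \ref{star} give
\[
\|(y_n)_{|n|\le K}\|_{\Te}\le c\|\varphi\|_*\le c\|\varphi\|_{\BMO_c},
\]
and (\ref{feff}) follows from (\ref{tent}). The last assertion of the theorem follows because $\|\varphi\|_{\BMO_c}\le2\|\varphi\|$.\qed

\section{$H^1$-BMO duality for tent analytic semigroups}

We first pass from the tent space back to BMO. The following lemma holds for every semigroup.

\begin{lemma}\label{synth}
If $v\in\Te$ and $\varphi=\sum_nR_n(I-R_n)v_n$, then $\|\varphi\|_*\le c\|v\|_{\Te}$.
\end{lemma}

\begin{proof}
Fix $N$ and split the sum $(I-R_N)\varphi$ at $n=N$. For $n\le N$, the symbol of $(I-R_N)R_n(I-R_n)$ has modulus $|2^nz|/|1+2^nz|^2$ on the line $\re z=-2^{-N-1}$. Since $|1+\zeta|\ge\max(\frac12,|\zeta|)$ for $\re\zeta\ge-\frac12$, these moduli are square summable, uniformly in $z$. Lemma \ref{vN} gives
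\[
R_N\Big|\sum_{n\le N}(I-R_N)R_n(I-R_n)v_n\Big|^2\le c\|v\|^2_{\Te}.
\]
For $n>N$ we have $(I-R_N)R_n(I-R_n)=2^{N-n}(I-R_n)^2R_N$. By (\ref{KS}) and (\ref{mono}),
\[
\|R_Nv_n\|^2\le2^{n-N}\big\|R_n|v_n|^2\big\|\le2^{n-N}\|v\|_{\Te}^2 .
\]
So the $n$-th term has operator norm at most $4\cdot2^{(N-n)/2}\|v\|_{\Te}$, and these bounds are summable.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmB}.} By (\ref{feff}), the duality is equivalent to the existence of a constant $K$ with
\begin{equation}\label{rev}
\|f\|_{H^1_c}\le K\|f\|_\#,\qquad f\in\D .
\end{equation}

(i) Suppose $T$ is tent analytic. Let $f=Ag\in\D$ and $F(s)=AT_sf$. On $[2^n,2^{n+1}]$, write $F(s)=F(2^n)+\int_{2^n}^sF'$. This shows that the restriction of $F$ to this interval belongs to $L^1(\M,H_c^0)$, with norm at most $c_\kappa\min(2^n\|Af\|_1,2^{-n}\|g\|_1)$. Therefore
\begin{equation}\label{finite}
\|f\|_{H^1_c}\le c_\kappa(\|Af\|_1+\|g\|_1)<\infty .
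\end{equation}
Let $(x_s)_s$ be a compactly supported step function with $\int|x_s|^2s\,ds\le1$. Then
\[
\int_0^\infty\langle AT_sf,x_s\rangle s\,ds=\langle f,\varphi\rangle,
\]
where
\[
\varphi=\sum_n2^nAT_{2^{n+1}}y_n\in\M,\qquad y_n=2^{-n}\int_{2^{n+1}}^{2^{n+2}}(T_{s-2^{n+1}}x_s)\,s\,ds .
\]
By the Cauchy-Schwarz inequality, (\ref{KS}) and (\ref{mono}),
\[
R_N|y_n|^2\le6e^2R_N\int_{2^{n+1}}^{2^{n+2}}|x_s|^2s\,ds,\qquad n\le N .
\]
So $\|y\|_{\Te}\le c$. Since $(1+2^nA)T_{2^n}=T_{2^n}+Q_n$, we have
\[
\varphi=\sum_nR_n(I-R_n)v_n,\qquad v_n=(T_{2^n}+Q_n)^2y_n .
\]
The map $y\mapsto(T_{2^n}y_n)_n$ has norm at most $\sqrt e$ on $\Te$. Hence (\ref{TA}) gives $\|v\|_{\Te}\le c_\kappa$. By Lemmas \ref{synth} and \ref{star}, $\|\varphi\|_{\BMO_c}\le c_\kappa$. Taking the supremum over $(x_s)_s$ proves (\ref{rev}).

(ii) Conversely, suppose (\ref{rev}) holds. By (\ref{tent}),
\begin{equation}\label{nec}
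\Big|\sum_n\langle Q_nf,y_n\rangle\Big|\le cK\|f\|_\#\|y\|_{\Te},\qquad f\in\D,\ y\in\Te .
\end{equation}
Let $g\in D(A)$ and $f=T_{2^n}(I-R_n)g\in\D$. By (\ref{log}) and (\ref{KS}), $\|f\|_\#\le c\|g\|_1$. So (\ref{nec}) gives $\|Q_nf\|_1\le cK\|g\|_1$. On the other hand,
\[
Q_nf=2^nAT_{2^{n+1}}g-T_{2^{n+1}}(I-R_n)g .
\]
Since $A$ is closed and densely defined, it follows that $T$ is analytic, with $\|tAT_t\|\le c(K+1)$.

Now let $\|y\|_{\Te}\le1$. For any choice of signs, $\varphi=\sum_n\pm Q_ny_n$ belongs to $\M$. By (\ref{nec}), (\ref{norming}) and Lemma \ref{star}, $\|\varphi\|_*\le cK$. Averaging over the signs gives
\[
R_N\sum_n|(I-R_N)Q_ny_n|^2\le cK^2 .
\]
For $n\le N$ we have $R_NQ_n=2^{n-N}(I-R_N)T_{2^n}$. So Lemma \ref{vN} gives $R_N|R_NQ_ny_n|^2\le eR_N|y_n|^2$. Adding the two estimates proves (\ref{TA}).\qed

\medskip\noindent\textbf{Proof of Corollary \ref{cor}.} Condition (\ref{TA}) holds as soon as
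\begin{equation}\label{point}
R_N|Q_nx|^2\le\kappa^2R_N|x|^2,\qquad n\le N,\ x\in\M .
\end{equation}

(a) Analyticity is necessary by Theorem \ref{thmB}. Suppose $T$ is analytic. Then $T_z$ extends to a bounded holomorphic family on $L^\infty$ for $|\arg z|\le\theta$, for some $0<\theta<\frac\pi2$. Let $w=R_N\omega$, where $\omega$ is a probability density. By (\ref{mono}), $e^{-z/2^N}T_z$ is a contraction of $L^1(w)$ for $z>0$. Apply Stein's interpolation theorem to these operators with $z=se^{i\vartheta\zeta}$, where $s>0$, $|\vartheta|\le\theta$ and $0\le\re\zeta\le1$. It shows that they are bounded on $L^2(w)$ for $|\arg z|\le\theta/2$, uniformly in $N$ and $\omega$. Cauchy's formula on a circle around $2^n$ gives (\ref{point}).

(b) Write $P_t=e^{-tA^\alpha}=\int_0^\infty T_u\,p_t(u)\,du$, where $p_t$ is the one-sided stable density. By [FMS, Section 1], $|t\partial_tp_t|\le c_\alpha p_{t/2}$. For $\alpha=\frac12$ this is immediate from $p_t(u)=(4\pi)^{-\frac12}te^{-t^2/4u}u^{-\frac32}$. By (\ref{KS}),
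\[
|t\partial_tP_tx|^2\le c_\alpha P_{t/2}|x|^2 .
\]
So $P$ is analytic, and (\ref{mono}) for $P$ gives (\ref{point}) for $P$.\qed

\section{$H^1$, BMO associated with word lengths}

Let $\Gamma$ embed in $r$ trees. We use the right invariant metric $d(g,h)=|gh^{-1}|$, and regard $(\Gamma,d)$ as a subset of the product of the trees. An element $x\in VN(\Gamma)$ is a matrix on $\ell^2(\Gamma)$ that commutes with right translations. For complex $z$, let $T_z$ be Schur multiplication by $e^{-zd(g,h)}$. Let $D$ be the diagonal operator $D\delta_g=|g|\delta_g$.

Recall that a kernel $\langle\alpha_i,\beta_j\rangle$ is a Schur multiplier of norm at most $\sup_i\|\alpha_i\|\sup_j\|\beta_j\|$. Let $b(g)$ be the indicator function of the edges of the $r$ geodesics that join the coordinates of $e$ to those of $g$. Then
\[
\|b(g)\|_2^2=|g|,\qquad d(g,h)=|g|+|h|-2\langle b(g),b(h)\rangle .
\]

Parts (a) and (b) of the next lemma compare $T_t$ with compression to a ball of radius about $1/t$. Part (c) says that after such a compression, all the finer scales can be handled at once. The factorization used for (a) is the familiar one for Schur multipliers on trees; see [PS] and [HSS].

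\begin{lemma}\label{tree}
Let $t>0$ and $x,x_n\in VN(\Gamma)$, with finitely many $x_n\ne0$.

{\rm(a)} If $|z-t|\le t/2$, then $\|T_zx\|\le c_r\|e^{-tD/8}xe^{-tD/8}\|$.

{\rm(b)} $\|e^{-2tD}xe^{-2tD}\|\le\|T_tx\|$.

{\rm(c)} If $|z_n-2^n|\le2^{n-1}$ and the sums run over $2^n\le t/(18r)$, then
\[
\Big\|e^{-tD}\sum_n|T_{z_n}x_n|^2e^{-tD}\Big\|\le c\,\Big\|e^{-tD/2}\sum_n|x_n|^2e^{-tD/2}\Big\| .
\]
\end{lemma}

\begin{proof}
(a) Choose an end in each tree, attaching a ray if necessary. For a vertex $u$ of the product, write $g\le u$ if each coordinate of $u$ lies on the ray from the corresponding coordinate of $g$ to the chosen end. Summing a geometric series in each tree gives
\[
e^{-zd(g,h)}=(1-e^{-2z})^r\sum_ua_u(g)a_u(h),\qquad a_u(g)=\chi_{\{g\le u\}}e^{-zd(g,u)} .
\]
Let $g_u$ be a point of $\Gamma$ nearest to $u$, so that $d(g,g_u)\le2d(g,u)$ for $g\in\Gamma$. Since $\re z\ge t/2$, we can write
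\[
a_u(g)=e^{-td(g,g_u)/8}a'_u(g),\qquad|a'_u(g)|\le\chi_{\{g\le u\}}e^{-td(g,u)/4}.
\]
Then $\sum_u|a'_u(g)|^2\le(1-e^{-t/2})^{-r}$. By right invariance, the norm of $e^{-td(\cdot,g_u)/8}xe^{-td(\cdot,g_u)/8}$ does not depend on $g_u$. Hence, for finitely supported unit vectors $\xi,\xi'\in\ell^2(\Gamma)$,
\[
|\langle(T_zx)\xi,\xi'\rangle|\le|1-e^{-2z}|^r\sum_u|\langle x(a_u\xi),\bar a_u\xi'\rangle|\le\Big(\frac{|1-e^{-2z}|}{1-e^{-t/2}}\Big)^r\|e^{-tD/8}xe^{-tD/8}\| .
\]
The fraction is bounded, because $|1-e^{-2z}|\le\min(2,3t)$.

(b) The operator on the left is obtained from $T_tx$ by the Schur multiplier
\[
e^{-2t|g|}e^{td(g,h)}e^{-2t|h|}=\big\langle e^{-t|g|}\operatorname{Exp}(\sqrt{2t}\,b(g)),\ e^{-t|h|}\operatorname{Exp}(-\sqrt{2t}\,b(h))\big\rangle,
\]
where $\operatorname{Exp}v=\bigoplus_jv^{\otimes j}/\sqrt{j!}$. Both vectors have norm one.

(c) View the column $((T_{z_n}x_n)e^{-tD})_n$ as a matrix with rows $(n,g)$ and columns $h$. It is obtained from $(x_ne^{-tD/2})_n$ by the Schur multiplier
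\[
e^{-z_n|g|}\,e^{-z_n\beta(g,h)}\,e^{-t|h|/2},\qquad\beta(g,h)=|h|-2\langle b(g),b(h)\rangle .
\]
The first factor depends only on the row and has modulus at most one.

If $|h|\le L$, only the first $L$ edges of each geodesic to $g$ contribute to $\langle b(g),b(h)\rangle$. So on these columns $\beta$ has multiplier norm at most $L+2\sqrt{r}L\le3rL$. We have $|z_n|\le t/(12r)$. Expanding the exponential in a power series, we see that $e^{-z_n\beta(g,h)}$ has multiplier norm at most $e^{tL/4}$ on these columns.

Thus on the columns with $j\le t|h|<j+1$, the whole multiplier has norm at most $e^{(j+1)/4-j/2}$. Sum over $j\ge0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmC}.} By Lemma \ref{tree}(a) and Cauchy's formula, $T$ is analytic with constant $c_r$, and
\begin{equation}\label{cauchy}
Q_n=-\frac1\pi\int_0^{2\pi}e^{-i\theta}\,T_{2^n(1+e^{i\theta}/2)}\,d\theta .
\end{equation}
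Let $\|y\|_{\Te}\le1$ and $t=2^k$, and let $\sum'$ denote the sum over $2^n\le t/(144r)$. We apply in turn Lemma \ref{tree}(a), then (\ref{cauchy}) with Lemma \ref{tree}(c) at $t/8$, then Lemma \ref{tree}(b), and finally (\ref{TR}):
\begin{align*}
\Big\|T_t{\sum}'|Q_ny_n|^2\Big\|&\le c_r\Big\|e^{-tD/8}{\sum}'|Q_ny_n|^2e^{-tD/8}\Big\|\le c_r\Big\|e^{-tD/16}{\sum}'|y_n|^2e^{-tD/16}\Big\|\\
&\le c_r\Big\|T_{t/32}{\sum}'|y_n|^2\Big\|\le c_r\Big\|R_{k-5}\sum_{n\le k-5}|y_n|^2\Big\|\le c_r .
\end{align*}
Analyticity also gives $\|Q_n(1+2^nA)\|\le c_r$. So each single term satisfies $\|Q_ny_n\|\le c_r\|R_ny_n\|\le c_r$. For $2^k\le s<2^{k+1}$, we use this for the terms $n\le N$ that are not in $\sum'$, and get
\[
\Big\|T_s\sum_{n\le N}|Q_ny_n|^2\Big\|\le c_r\big(1+\log^+(2^N/s)\big).
\]
Integration against $2^{-N}e^{-s/2^N}ds$ proves (\ref{TA}). By Theorem \ref{thmB}, $H^1_c(T)^*=\BMO_c(T)$.

It remains to identify $\BMO_c(T)$. By (\ref{finite}), the polynomials of trace zero are dense in $H^1_c(T)$. Taking traces and letting $t\to\infty$ shows that $\|\varphi-\tau\varphi\|_2\le\|\varphi\|_{\BMO_c}$. So each element of the unit ball of $\BMO_c(T)$ is given on these polynomials by a weak limit $\varphi\in L^2$ of trace zero. The bound $T_t|\varphi-T_t\varphi|^2\le1$ passes to weak limits, since it says that $\|(\varphi-T_t\varphi)(T_ta)^{\frac12}\|_2^2\le\tau a$ for all $a\in VN(\Gamma)_+$.

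Conversely, suppose $\varphi\in L^2$ has trace zero and satisfies this bound for all $t$. Then $\|T_t\varphi-T_{2t}\varphi\|_\infty\le1$. So the elements $T_{2^{-n}}\varphi-T_{2^n}\varphi$ belong to $VN(\Gamma)$. They have BMO seminorm at most $2$ and converge to $\varphi$ in $L^2$. By (\ref{feff}), $\varphi$ defines a bounded functional on $H^1_c(T)$.\qed

\medskip
The conical square function (\ref{cone}) cannot replace the $G$-function in Theorem \ref{thmC}.

\begin{proposition}
On a free group of rank at least two, the ratio $\|S(f)\|_1/\|f\|_{H^1_c}$ is unbounded on the polynomials of trace zero.
\end{proposition}

\begin{proof}
Let $a,b$ be distinct free generators, $u=\sum_ku_k\lambda(a^k)$ a polynomial, and $f_m=u\lambda(b^m)$. Then $AT_sf_m=v_s\lambda(b^m)$, where $v_s=\sum_ku_k(m+|k|)e^{-s(m+|k|)}\lambda(a^k)$. As $m\to\infty$, $\int|v_s|^2s\,ds\to\frac14|u|^2$. So $\|f_m\|_{H^1_c}\to\frac12\|u\|_1$.

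For $v\ge0$ in the algebra generated by $\lambda(a)$,
\[
T_s\big(\lambda(b^{-m})v\lambda(b^m)\big)=(1-e^{-2sm})\tau v+e^{-2sm}\lambda(b^{-m})(T_sv)\lambda(b^m)\ge(1-e^{-2sm})\tau v .
\]
Hence $S(f_m)^2\ge\int(1-e^{-2sm})\|v_s\|_2^2\,s\,ds$, which tends to $\frac3{16}\|u\|_2^2$. The ratio $\|u\|_2/\|u\|_1$ can be arbitrarily large.
\end{proof}

\begin{remark}
Positivity of $T_t$ is essential in Lemma \ref{key}(a). Our method therefore says nothing about the word length on an infinite hyperbolic group with property (T), although that semigroup is completely bounded (see [MS]).
\end{remark}

\section*{Appendix}

We show that (\ref{TA}) does not follow from analyticity when $\M$ is not commutative.

\begin{propA}
There is a semigroup on a type I von Neumann algebra such that $\sup_t\|tAT_t\|_{cb}<\infty$ and $H^1_c(T)^*\ne\BMO_c(T)$.
\end{propA}

\begin{proof}
Let $(e_k)_{k\ge0}$ be the basis of $\ell^2$, and let $p=1-e_{00}$. Define $Ve_0=e_0$ and $Ve_k=\frac12e_{k+1}$ for $k\ge1$. On $B(\ell^2)$, put
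\[
\Psi(x)=V^*xV+\tfrac34x_{11}p,\qquad\omega(x)=3\sum_{k\ge1}4^{-k}x_{kk},\qquad\Pi(x)=x_{00}e_{00}+\omega(x)p .
\]
The map $\Psi$ is normal, unital and completely positive, and it preserves the state $\omega$. By induction,
\[
\Psi^n(x)=V^{*n}xV^n+3\sum_{k=1}^n4^{-k}x_{kk}\,p .
\]
So $\|\Psi^n-\Pi\|_{cb}\le3\cdot2^{-n}$. With $B=I-\Psi$, it follows that
\[
\|Be^{-sB}\|_{cb}\le6e^{-s/2},\qquad\|(1+sB)^{-1}-\Pi\|\le6/s .
\]
On the tensor product of $K$ copies of $B(\ell^2)$, let $A=\sum_{j=1}^K2^{-j}B_j$, where $B_j$ is $B$ acting in the $j$-th factor. Then, uniformly in $K$,
\[
\|tAT_t\|_{cb}\le6\sum_jt2^{-j}e^{-t2^{-j-1}}\le c .
\]

For a finitely supported sequence $\xi$, let $x=\sum_{k\ge1}2^k\xi_ke_{0k}$. Then $\omega(|x|^2)=3\|\xi\|_2^2$, and $\Psi$ acts on $\xi$ as the backward shift. Hence the norm of $sBe^{-sB}$ in the variable $\xi\in\ell^2$ is $\sup_{|\zeta|=1}|s(1-\zeta)e^{-s(1-\zeta)}|$. Taking $\zeta=e^{i/\sqrt s}$ shows that this is at least $c\sqrt s$ for $s\ge1$. Fix $s=2^m$ and choose such an $x$ with
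\[
\omega(|x|^2)=1,\qquad\omega(|sBe^{-sB}x|^2)\ge cs .
\]
For $1\le j\le K$, let $y_{j+m}$ be $x$ placed in the $j$-th factor, and let the other $y_n$ vanish. Then $R_N|y_{j+m}|^2$ is $(1+2^{N-j}B)^{-1}|x|^2$ in that factor. Since $\Pi|x|^2=p$, we get
\[
\|y\|^2_{\Te}\le K+12\|x\|^2 .
\]
On the other hand, $Q_{j+m}y_{j+m}$ is $sBe^{-sB}x$ in the $j$-th factor. Evaluating the invariant state $\omega^{\otimes K}$ gives $\|(Q_ny_n)_n\|^2_{\Te}\ge cKs$.

Letting $K\to\infty$ and then $m\to\infty$, we see that the constants in (\ref{TA}) are unbounded. By Theorem \ref{thmB}, the direct sum of these semigroups over $K$ has the required properties.
\end{proof}

This example is not symmetric with respect to a trace. We do not know whether such an example exists among symmetric semigroups.

\bigskip\noindent\textbf{References}

\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[A] P. M. Alberti, A note on the transition probability over $C^*$-algebras. Lett. Math. Phys. 7 (1983), 25--32.

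[CMS] R. R. Coifman, Y. Meyer, E. M. Stein, Some new function spaces and their applications to harmonic analysis. J. Funct. Anal. 62 (1985), 304--335.

[CV] M. Caspers, G. Vos, BMO spaces of $\sigma$-finite von Neumann algebras and Fourier-Schur multipliers on $SU_q(2)$. arXiv:2011.10333.

[DJ] A. Dranishnikov, T. Januszkiewicz, Every Coxeter group acts amenably on a compact space. Topology Proc. 24 (1999), 135--141.

[DY] X. T. Duong, L. Yan, Duality of Hardy and BMO spaces associated with operators with heat kernel bounds. J. Amer. Math. Soc. 18 (2005), 943--973.

[FMS] T. Ferguson, T. Mei, B. Simanek, $H^\infty$-calculus for semigroup generators on BMO. Adv. Math. 347 (2019), 408--441. arXiv:1701.06623.

[FS] C. Fefferman, E. M. Stein, $H^p$ spaces of several variables. Acta Math. 129 (1972), 137--193.

[H] U. Haagerup, An example of a non nuclear $C^*$-algebra which has the metric approximation property. Invent. Math. 50 (1979), 279--293.

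[HSS] U. Haagerup, T. Steenstrup, R. Szwarc, Schur multipliers and spherical functions on homogeneous trees. Internat. J. Math. 21 (2010), 1337--1382.

[JLX] M. Junge, C. Le Merdy, Q. Xu, $H^\infty$ functional calculus and square functions on noncommutative $L^p$-spaces. Ast\'erisque 305 (2006).

[JM] M. Junge, T. Mei, BMO spaces associated with semigroups of operators. Math. Ann. 352 (2012), 691--743.

[Le] D. L\'epingle, Une in\'egalit\'e de martingales. S\'eminaire de Probabilit\'es XII, Lecture Notes in Math. 649, Springer, 1978, 134--137.

[M1] T. Mei, Tent spaces associated with semigroups of operators. J. Funct. Anal. 255 (2008), 3356--3406.

[M2] T. Mei, Dimension-free $H^1$-BMO duality --- an endpoint of Stein's universal Littlewood-Paley theory. arXiv:1204.5082, revised version.

[MS] T. Mei, M. de la Salle, Complete boundedness of the heat semigroups on the von Neumann algebra of hyperbolic groups. Trans. Amer. Math. Soc. 369 (2017), 5601--5622. arXiv:1405.5178.

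[PS] T. Pytlik, R. Szwarc, An analytic family of uniformly bounded representations of free groups. Acta Math. 157 (1986), 287--309.

[PX1] G. Pisier, Q. Xu, Non-commutative martingale inequalities. Comm. Math. Phys. 189 (1997), 667--698.

[PX2] G. Pisier, Q. Xu, Non-commutative $L^p$-spaces. Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003, 1459--1517.

[SF] B. Sz.-Nagy, C. Foias, Harmonic analysis of operators on Hilbert space. North-Holland, 1970.

[St] E. M. Stein, Topics in harmonic analysis related to the Littlewood-Paley theory. Princeton Univ. Press, 1970.

[U] A. Uhlmann, The ``transition probability'' in the state space of a $*$-algebra. Rep. Math. Phys. 9 (1976), 273--279.

[V] N. Varopoulos, Aspects of probabilistic Littlewood-Paley theory. J. Funct. Anal. 38 (1980), 25--60.

\end{document}
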